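\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\mk}{\Bbbk}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\ideal}{\mathscr{I}}
\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\Fn}{s\mathcal{F}_n}
\newcommand{\II}{\mathrm{I}}
\newcommand{\XX}{\mathrm{X}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{ddef}[subsubsection]{Definition}

\title[Tensor ideals in the periplectic Deligne category]{Tensor ideals in the periplectic Deligne category:\\ a short proof}
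\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Coulembier and Ehrig, of the thick tensor ideals in the periplectic Deligne category. The proof uses three classical facts about symmetric groups and needs no decomposition multiplicities. It determines at the same time which objects are annihilated by the functor to modules over the periplectic Lie superalgebra. We also recover the classification of tensor ideals of morphisms and of the indecomposable summands in tensor powers of the natural representation.
\end{abstract}

\maketitle

\section*{Introduction}

The periplectic Deligne category $\PD$ of \cite{KT,Se} is freely generated by an object with a non-degenerate odd symmetric form. Its indecomposable objects $R(\lambda)$ are labelled by partitions. Coulembier and Ehrig proved in \cite[Theorem~5.1.3]{CE2} that \emph{the non-zero thick tensor ideals in $\PD$ form one chain $\ideal_0\supsetneq\ideal_1\supsetneq\cdots$, where $R(\lambda)$ lies in $\ideal_k$ if and only if $\lambda$ contains the staircase $\partial^k=(k,k-1,\ldots,1)$}. They deduced that $\ideal_{n+1}$ consists of the objects killed by the functor $F_n$ to modules over the periplectic Lie superalgebra $\pe(n)$.

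Their proof decomposes $R(\lambda)\otimes R(\Box)$ for every $\lambda$. It starts from the decomposition multiplicities of periplectic Brauer algebras, which are the subject of \cite{CE1}, and identifies the resulting combinatorics with a representation of the infinite Temperley-Lieb algebra. The only other proof we know is Coulembier's in \cite{Co2}. It also classifies the ideals of morphisms, and it again takes multiplicities from \cite{CE1} as input.

Here we give \emph{a proof which computes no multiplicities and decomposes no tensor products in $\PD$}. Apart from the diagram calculus and the existence of $F_n$, it uses only the branching rule, the spectrum of a Jucys-Murphy element of the symmetric group, and the hook theorem of Berele and Regev. The idea is as follows. Take a non-zero tensor ideal of morphisms, and the least $m$ for which it contains a non-zero morphism $0\to m$. The Jucys-Murphy element acts on these morphisms as the identity, so as a module over the symmetric group they consist of \emph{rectangles of size $k\times(k+1)$}. The same observation, applied to a quotient, shows that $F_{k-1}$ kills the ideal. Bending half of the strands down shows that the ideal contains the identity of some $R(\lambda)$ with $|\lambda|=k(k+1)/2$. Finally, the natural $\pe(k-1)$-module has \emph{isotropic subspaces of every dimension $a|b$ with $a+b=k-1$}, and these detect $R(\lambda)$ unless $\lambda$ contains $\partial^k$. Counting boxes gives $\lambda=\partial^k$.

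Several ingredients have a history. The passage from a tensor ideal to its morphisms out of the unit object comes from \cite{AK} and is the basis of \cite{Co2}. Rectangles play a similar role for the general linear group, in the theory of trace identities \cite{Ra} and of wheeled PROPs \cite{DM}. Lemma~\ref{LemJM} says in effect that the periplectic Jucys-Murphy element of \cite[Section~6]{Co1} acts by a scalar on the morphisms $0\to m$; for ordinary Brauer algebras such formulas go back to \cite{DWH}. The hook theorem is used in \cite[Lemma~5.2.3]{CE2} as in our Lemma~\ref{LemHook}(ii), and the case $a=n$ in the proof of Lemma~\ref{LemHook}(i) recovers a non-vanishing result in \cite[Corollary~8.2.7]{Co1}. We have not seen elsewhere the use of all the isotropic subspaces, or the box count which they make possible.

Section~\ref{SecPrel} fixes notation and lists the facts we quote, and Section~\ref{SecPD} labels the indecomposable objects. The argument sketched above occupies Section~\ref{SecCore}. In Section~\ref{SecMain} we read off the classification of thick tensor ideals, followed by the classification of ideals of morphisms and the description of the tensor powers of the natural representation. No result of \cite{CE1,CE2,Co2} is used. We do not revisit the categorical Temperley-Lieb action or the highest weight formula in \cite{CE2}.

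\section{Preliminaries}\label{SecPrel}

We work over an algebraically closed field $\mk$ of characteristic zero, and $\mN$ includes $0$.

\subsection{Partitions}\label{SecPart}

Partitions are drawn as Young diagrams, and the box in row $i$ and column $j$ has content $j-i$. For $k\in\mN$ we need the staircase and the rectangle with $k$ rows,
$$\partial^k=(k,k-1,\ldots,1)\qquad\mbox{and}\qquad\rho^k=(k+1,\ldots,k+1).$$
Note that $|\rho^k|=k(k+1)=2|\partial^k|$. For $\lambda\vdash r$, let $S^\lambda$ be the Specht module of the symmetric group $\mS_r$, and let $z_\lambda\in\mk\mS_r$ be the corresponding primitive central idempotent. We quote three classical facts; see \cite{OV} for the first two and \cite[Theorem~3.20]{BR} for the third.
\begin{enumerate}[(S1)]
\item If $\mu$ is obtained from $\lambda\vdash r$ by adding a box, then $S^\lambda$ occurs in the restriction of $S^\mu$ to $\mS_r$.
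\item For $\mu\vdash m\ge1$, the eigenvalues of $y_m=\sum_{j<m}(j,m)\in\mk\mS_m$ on $S^\mu$ are precisely the contents of the removable boxes of $\mu$.
\item Let $W$ be a super vector space of dimension $a|b$, and let $\mS_r$ permute the factors of $W^{\otimes r}$ with the Koszul sign rule. For $\lambda\vdash r$, we have $W^{\otimes r}z_\lambda\neq0$ if and only if $\lambda_{a+1}\le b$.
\end{enumerate}

\subsection{The periplectic Brauer category}

\subsubsection{Diagrams}
Let $\cA$ be the periplectic Brauer category of \cite{KT}. It is a symmetric strict monoidal supercategory in the sense of \cite{BE}, with set of objects $\mN$ and $i\otimes j=i+j$. A basis of $\Hom_{\cA}(i,j)$ is given by the Brauer diagrams with $i$ dots at the bottom and $j$ dots at the top. These all have parity $(i-j)/2$. The composite $d_1\circ d_2$ is, up to sign, the diagram obtained by placing $d_1$ above $d_2$; it is zero if a loop appears.

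The generators are the line $\II$ and the crossing $\XX$, which are even, and $\cup\colon0\to2$ and $\cap\colon2\to0$, which are odd. Among the relations in \cite[Theorem~3.2.1]{KT} are
\begin{equation}\label{eqRel}
\begin{gathered}
\XX\circ\cup=\cup,\qquad\cap\circ\cup=0,\qquad(\cap\otimes\II)\circ(\II\otimes\cup)=\II,\\
(\XX\otimes\II)\circ(\II\otimes\cup)=(\II\otimes\XX)\circ(\cup\otimes\II).
\end{gathered}
\end{equation}

\subsubsection{The periplectic Brauer algebra}\label{SecAr}
The algebra $A_r=\End_{\cA}(r)$, first studied in \cite{Mo}, is purely even. It contains $\mk\mS_r$, where $\pi\in\mS_r$ joins the bottom dot $i$ to the top dot $\pi(i)$. We have $A_r=\mk\mS_r\oplus J_r$, where $J_r$ is the ideal spanned by the diagrams with a cup. Equivalently, $J_r$ is spanned by the morphisms which factor through an object $s<r$.

For $\lambda\vdash r$ we regard $S^\lambda$ as a simple $A_r$-module on which $J_r$ acts as zero. We choose a primitive idempotent $e_\lambda\in A_r$ with $e_\lambda S^\lambda\ne0$, so that $A_re_\lambda$ is the projective cover of $S^\lambda$. For a two-sided ideal $K$ of $A_r$, we have
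\begin{equation}\label{eqCrit}
e_\lambda\in K\quad\Longleftrightarrow\quad KS^\lambda\neq0.
\end{equation}
Indeed, if $KS^\lambda\ne0$, then $Ke_\lambda$ is not contained in the unique maximal submodule of $A_re_\lambda$, so $e_\lambda\in Ke_\lambda\subseteq K$. The converse is clear.

\subsubsection{Tensor ideals}\label{SecBend}
A \emph{tensor ideal} $K$ in $\cA$ is a family of subspaces of the spaces $\Hom_{\cA}(i,j)$ which is closed under composition and tensor product, on either side, with arbitrary morphisms. We write
$$M_m=\Hom_{\cA}(0,m)\qquad\mbox{and}\qquad K_m=K\cap M_m.$$
Both are $\mS_m$-modules under composition.

Let $\cup_i\colon0\to2i$ and $\cap_i\colon2i\to0$ be the diagrams with $i$ nested cups and caps. The map
$$\Hom_{\cA}(i,j)\to M_{i+j},\qquad f\mapsto f^\sharp=(\II^{\otimes i}\otimes f)\circ\cup_i,$$
is a bijection on diagrams, up to signs. Straightening the lines gives $f=\pm(\cap_i\otimes\II^{\otimes j})\circ(\II^{\otimes i}\otimes f^\sharp)$. Thus $f\in K$ if and only if $f^\sharp\in K$. In particular, $K$ is determined by the spaces $K_m$.

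\subsection{The periplectic Lie superalgebra}\label{SecFn}

For $n\in\mN$, let $V=\mk^{n|n}$ have even basis vectors $u_1,\ldots,u_n$ and odd basis vectors $v_1,\ldots,v_n$. Define an odd form $\beta$ on $V$ by $\beta(u_i,v_j)=\beta(v_j,u_i)=\delta_{ij}$. Let $\pe(n)$ be the Lie superalgebra preserving $\beta$, and let $\Fn$ be the supercategory of its finite dimensional integrable modules.

By \cite[Section~5]{KT} there is a monoidal superfunctor $F_n\colon\cA\to\Fn$ with $F_n(r)=V^{\otimes r}$. As in \cite{KT,CE2}, morphisms act from the right, so $f\colon i\to j$ gives a map $V^{\otimes j}\to V^{\otimes i}$. Permutations act as in (S3), and $\cup$ acts as $\beta$. We include the case $n=0$, where $V=0$. We define tensor ideals in $\cA$ by
$$N^0=\{\mbox{all morphisms}\}\qquad\mbox{and}\qquad N^{n+1}=\{f\,|\,F_n(f)=0\}.$$

\section{The periplectic Deligne category}\label{SecPD}

\subsection{Construction}\label{SecCon}

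The category $\PD$ is obtained from $\cA$ by adjoining finite direct sums and then images of even idempotents. It is again a symmetric monoidal supercategory, and $F_n$ extends to it. As in \cite{CE2}, isomorphisms need not be even.

We write $(r,e)$ for the image of an idempotent $e\in A_r$. Its endomorphism algebra is $eA_re$, and $F_n(r,e)=V^{\otimes r}e$. By the Krull-Schmidt theorem, each object of $\PD$ is a finite direct sum of objects $(r,e)$ with $e$ primitive, and these have local endomorphism algebras. We will use the following consequence twice.
\begin{enumerate}
\item[(L)] Suppose that $Y$ is indecomposable and that $1_Y$ is a sum of morphisms which factor through objects $Z_1,\ldots,Z_t$. Then one of these morphisms is invertible, so $Y$ is isomorphic to a direct summand of some $Z_i$.
\end{enumerate}

\subsection{Indecomposable objects}

Set $R(\lambda)=(|\lambda|,e_\lambda)$. The next statement is \cite[Theorem~2.2.1]{CE2}; we include a proof.

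\begin{prop}\label{PropInd}
Every indecomposable object of $\PD$ is isomorphic to $R(\lambda)$ for exactly one partition $\lambda$.
\end{prop}
\begin{proof}
Write the object as $(r,e)$ with $r$ minimal. By (L) and minimality, $e\notin J_r$, so $eS^\lambda\ne0$ for some $\lambda\vdash r$. As $e$ is primitive, $A_re\cong A_re_\lambda$, and hence $(r,e)\cong R(\lambda)$.

Suppose that $R(\lambda)\cong R(\mu)$ with $|\mu|\le|\lambda|=r$. Then $e_\lambda$ factors through $|\mu|$. Since $e_\lambda\notin J_r$, we have $|\mu|=r$. Thus $A_re_\lambda\cong A_re_\mu$, and $\lambda=\mu$.
\end{proof}

\section{The idempotents in a tensor ideal}\label{SecCore}

\subsection{Rectangles}

Fix an even number $m\ge2$. For $1\le j<m$, choose $\pi\in\mS_m$ with $\pi(1)=m$ and $\pi(2)=j$, and set
$$c_j=\pi\circ\big((\cup\circ\cap)\otimes\II^{\otimes(m-2)}\big)\circ\pi^{-1}\;\in A_m.$$
This is independent of $\pi$, since the middle factor commutes with permutations of the last $m-2$ lines. Note that $c_j$ factors through $m-2$.

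\begin{lemma}\label{LemJM}
For all $w\in M_m$, we have $y_mw=w+\sum_{j<m}c_jw$.
\end{lemma}
\begin{proof}
We may assume that $w$ is a diagram. Let $j'$ be the dot which $w$ joins to $j$. For $j=m'$, the first two relations in \eqref{eqRel} give $(j,m)w=w$ and $c_jw=0$.

For the other $j<m$, we choose $\pi$ so that also $\pi(3)=j'$. Then $\pi^{-1}w$ has a cup joining $2$ and $3$, so it equals $(\II\otimes\cup\otimes\II^{\otimes(m-3)})\circ w_0$ for some $w_0\in M_{m-2}$. The relations \eqref{eqRel} give
$$\big((\cup\circ\cap)\otimes\II\big)\circ(\II\otimes\cup)\;=\;\cup\otimes\II\;=\;(1,3)\circ(\II\otimes\cup).$$
Hence $c_jw=\pi\,(1,3)\,\pi^{-1}w=(j',m)w$. Since $j\mapsto j'$ permutes these values of $j$, summing over $j$ proves the formula.
\end{proof}

\begin{lemma}\label{LemRect}
Let $K'\subsetneq K$ be tensor ideals, and let $m$ be minimal with $K'_m\neq K_m$. Then $m=k(k+1)$ for some $k\in\mN$, and $K_m/K'_m$ is a direct sum of copies of $S^{\rho^k}$.
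\end{lemma}
\begin{proof}
The case $m=0$ is trivial, so let $m\ge2$. Each $c_j$ factors through $m-2$, and $K_{m-2}=K'_{m-2}$, so $c_jK_m\subseteq K'_m$. By Lemma~\ref{LemJM}, $y_m$ acts as the identity on $K_m/K'_m$. If $S^\mu$ occurs in this module, then by (S2) every removable box of $\mu$ has content $1$. Distinct removable boxes have distinct contents, so $\mu$ has only one. Thus $\mu$ is a rectangle with corner of content $1$, which means that $\mu=\rho^k$ for some $k$.
\end{proof}

The case $K'=0$ justifies the following definition.

\begin{ddef}
The \emph{level} of a non-zero tensor ideal $K$ is the number $k\in\mN$ such that $k(k+1)$ is the least $m$ with $K_m\ne0$.
\end{ddef}

\subsection{Isotropic subspaces}

We write $(k^k)$ for the square partition with $k$ rows.

\begin{lemma}\label{LemHook}
Let $k\in\mN$ and $\lambda\vdash r$.
\begin{enumerate}[(i)]
\item If $e_\lambda\in N^k$, then $\partial^k\subseteq\lambda$.
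\item If $(k^k)\subseteq\lambda$, then $z_\lambda\in N^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are trivial for $k=0$, so let $k=n+1$. Part (ii) is (S3) applied to $V$.

For (i), suppose that $\partial^{n+1}\not\subseteq\lambda$. This means that $\lambda_{a+1}\le n-a$ for some $0\le a\le n$. The subspace
$$W=\langle u_1,\ldots,u_a,v_{a+1},\ldots,v_n\rangle\subseteq V$$
has dimension $a|(n-a)$, and $\beta(W,W)=0$. Every diagram with a cup therefore kills $W^{\otimes r}$. So $e_\lambda$ acts on $W^{\otimes r}$ through its image in $A_r/J_r=\mk\mS_r$. This image is non-zero on $S^\lambda$, so the ideal it generates in $\mk\mS_r$ contains $z_\lambda$. By (S3), $W^{\otimes r}z_\lambda\ne0$. Hence $W^{\otimes r}e_\lambda\ne0$, and $e_\lambda\notin N^{n+1}$.
\end{proof}

\subsection{Staircases}

\begin{prop}\label{PropMain}
Let $k\in\mN$.
\begin{enumerate}[(i)]
\item Every tensor ideal $K$ of level $k$ is contained in $N^k$.
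\item For such $K$, we have $e_\lambda\in K$ if and only if $\partial^k\subseteq\lambda$.
\item The ideal $N^k$ is non-zero and has level $k$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Suppose that $K'=K\cap N^k$ differs from $K$. Lemma~\ref{LemRect} gives $m=l(l+1)$ such that $K_m/K'_m$ is non-zero and $z_{\rho^l}$ acts on it as the identity. Since $K_m\ne0$, we have $l\ge k$, so $(k^k)\subseteq\rho^l$. By Lemma~\ref{LemHook}(ii), $z_{\rho^l}\in N^k$. Hence $z_{\rho^l}K_m\subseteq K'_m$, a contradiction.

(ii) If $e_\lambda\in K$, then $\partial^k\subseteq\lambda$, by (i) and Lemma~\ref{LemHook}(i).

For the converse, set $r=|\partial^k|$, so that $K_{2r}\ne0$. Up to signs, $\mS_{2r}$ permutes the diagrams in $M_{2r}$ transitively. So $K_{2r}$ contains an element in which $\cup_r=(1_r)^\sharp$ has non-zero coefficient. By \ref{SecBend}, this element is $f^\sharp$ for some $f\in K\cap A_r$ in which the identity diagram has non-zero coefficient. Then $f\notin J_r$, so $fS^\nu\ne0$ for some $\nu\vdash r$, and $e_\nu\in K$ by \eqref{eqCrit}. We have just seen that this forces $\partial^k\subseteq\nu$. The two partitions have the same size, so $e_{\partial^k}\in K$.

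Finally, let $e_\lambda\in K$, and let $\mu$ be obtained from $\lambda$ by adding a box. By (S1), the element $e_\lambda\otimes\II\in K$ is non-zero on $S^\mu$, so $e_\mu\in K$ by \eqref{eqCrit}. By induction, $K$ contains $e_\lambda$ for all $\lambda\supseteq\partial^k$.

(iii) By Lemma~\ref{LemHook}(ii) and \eqref{eqCrit}, $N^k$ contains $e_{(k^k)}$. Let $l$ be its level. By (ii) we have $\partial^l\subseteq(k^k)$, so $l\le k$. By (ii) again, $e_{\partial^l}\in N^k$, so $l\ge k$ by Lemma~\ref{LemHook}(i).
\end{proof}

\section{Main theorems}\label{SecMain}

\subsection{Thick tensor ideals}

A \emph{thick tensor ideal} in $\PD$ is a full subcategory which is closed under isomorphisms, direct summands and tensor products with arbitrary objects. Following \cite{CE2}, we do not assume closure under direct sums.

Let $\ideal_k$ consist of the objects isomorphic to a direct summand of $R(\partial^k)\otimes Z$ for some $Z\in\PD$. This is the smallest thick tensor ideal containing $R(\partial^k)$, and it is closed under direct sums.

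\begin{thm}[{\cite[Theorems~5.1.3 and~5.2.1]{CE2}}]\label{ThmMain}
The non-zero thick tensor ideals in $\PD$ are precisely the $\ideal_k$ with $k\in\mN$. We have $R(\lambda)\in\ideal_k$ if and only if $\partial^k\subseteq\lambda$, so that
$$\PD=\ideal_0\supsetneq\ideal_1\supsetneq\ideal_2\supsetneq\cdots.$$
Moreover, the objects which $F_n$ sends to zero are precisely those of $\ideal_{n+1}$.
\end{thm}
\begin{proof}
By Proposition~\ref{PropMain}(ii) and (iii), we have
\begin{equation}\label{eqKer}
F_nR(\lambda)=0\quad\Longleftrightarrow\quad e_\lambda\in N^{n+1}\quad\Longleftrightarrow\quad\partial^{n+1}\subseteq\lambda.
\end{equation}

Let $\ideal$ be a non-zero thick tensor ideal. The morphisms in $\cA$ which factor through an object of $\ideal$ span a tensor ideal $K$. If $R(\lambda)\in\ideal$, then $e_\lambda\in K$, and the converse holds by (L). In particular $K\ne0$; let $k$ be its level. Proposition~\ref{PropMain}(ii) gives
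\begin{equation}\label{eqThick}
R(\lambda)\in\ideal\quad\Longleftrightarrow\quad\partial^k\subseteq\lambda.
\end{equation}

Consider first $\ideal=\ideal_j$. Then $k\le j$ by \eqref{eqThick}. If $j>0$, then the monoidal functor $F_{j-1}$ kills $R(\partial^j)$ by \eqref{eqKer}. It therefore kills all of $\ideal_j$, including $R(\partial^k)$, so $k\ge j$ by \eqref{eqKer}. Thus $k=j$, and the indecomposable objects of $\ideal_j$ are as claimed. The last assertion now follows from \eqref{eqKer}.

For arbitrary $\ideal$, equation \eqref{eqThick} shows that $R(\partial^k)\in\ideal$, so $\ideal_k\subseteq\ideal$. It also shows that each object of $\ideal$ is a direct sum of objects of $\ideal_k$. Hence $\ideal=\ideal_k$.
\end{proof}

\subsection{Ideals of morphisms}

One further classical fact gives Coulembier's refinement of Theorem~\ref{ThmMain}. Since cups are symmetric and odd, $M_{2r}$ is induced from the character of $\mS_2\wr\mS_r$ which is trivial on $\mS_2^r$ and is the sign on $\mS_r$. It thus corresponds to the plethysm $\Lambda^r(\mathrm{Sym}^2)$, which is multiplicity-free by \cite[I.8, Example~6]{Ma}.

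\begin{thm}[{\cite{Co2}}]
The non-zero tensor ideals in $\cA$ are precisely the $N^k$ with $k\in\mN$. The ideal $N^k$ is generated by $e_{\partial^k}$.
\end{thm}
\begin{proof}
We use Proposition~\ref{PropMain} throughout. Let $K$ have level $k$, and suppose that the inclusion $K\subseteq N^k$ is strict. By Lemma~\ref{LemRect}, $S^{\rho^l}$ occurs in $N^k_m/K_m$ for some $m=l(l+1)$, and $l\ge k$ since $N^k$ has level $k$. The ideal $K\cap N^l$ contains $e_\lambda$ exactly when $\partial^l\subseteq\lambda$, so it has level $l$. By Lemma~\ref{LemRect}, $S^{\rho^l}$ occurs in $(K\cap N^l)_m\subseteq K_m$. It then occurs twice in $M_m$, a contradiction. So $K=N^k$.

The ideal generated by $e_{\partial^k}$ has level at most $k$ and lies in $N^k$, so it equals $N^k$.
\end{proof}

\subsection{Tensor powers of the natural representation}

Let $n\ge1$. For completeness we deduce the main application in \cite{CE2}, along the same lines as there. It requires the following results on $\pe(n)$, which have not been used so far.
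\begin{enumerate}[(P1)]
\item The functor $F_n$ is full. This is the first fundamental theorem of invariant theory for $\pe(n)$; see \cite{DLZ}, and \cite{ES} for another proof.
\item The projective modules form a non-zero thick tensor ideal in $\Fn$, see \cite{BDE}, and every indecomposable one is a direct summand of a tensor power of $V$, see \cite[Lemma~8.3.2]{Co1}.
\end{enumerate}

\begin{thm}[{\cite[Theorem~5.3.1]{CE2}}]
The modules $F_nR(\lambda)$ with $\partial^{n+1}\not\subseteq\lambda$ are pairwise non-isomorphic, and up to isomorphism they are precisely the indecomposable direct summands of the tensor powers of $V$. For $\lambda\ne\varnothing$, such a module is a summand of $V^{\otimes(|\lambda|+2i)}$ for all $i\in\mN$. It is projective if and only if $\partial^n\subseteq\lambda$.
\end{thm}
\begin{proof}
By (P1), the endomorphism algebra of $F_nR(\lambda)$ is a quotient of a local algebra, so the module is indecomposable or zero. Suppose that $F_nR(\lambda)\cong F_nR(\mu)\ne0$, and lift a pair of inverse isomorphisms to $\PD$. The composite of the lifts is not nilpotent, hence invertible, so $\lambda=\mu$. Together with Proposition~\ref{PropInd} and \eqref{eqKer}, this proves the first claim. The second holds because, by \eqref{eqRel}, the object $1$ is isomorphic to a direct summand of $3$.

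The objects which $F_n$ sends to projective modules form a thick tensor ideal. By (P2) it is not contained in $\ideal_{n+1}$, so by Theorem~\ref{ThmMain} it contains $\ideal_n$. Conversely, let $P$ be an indecomposable projective module and set $Q=F_nR(\partial^n)\ne0$. Evaluation gives a surjection $Q\otimes Q^*\otimes P\to P$, which splits. By (P2), $Q^*\otimes P$ is a direct sum of summands of tensor powers of $V$. So $P$ is a summand of $Q\otimes V^{\otimes j}=F_n(R(\partial^n)\otimes j)$ for some $j$. Hence $P\cong F_nR(\lambda)$ with $R(\lambda)\in\ideal_n$, that is, with $\partial^n\subseteq\lambda$.
\end{proof}

\end{document}
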